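\documentclass[leqno,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,margin=2.3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator*{\esup}{ess\,sup}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A short proof of forced rapid space-time decay\\ for the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Brandolese and Pageard proved that a force with finitely many time-dependent parameters, acting in an arbitrarily small region, can make a Navier--Stokes flow on $\R^n$ decay at any prescribed algebraic rate in space and time. We give a shorter, self-contained proof of their theorem. The local and the global statements, and the decay in space and in time, are all derived from one convolution inequality for the weight $1+|x|+\sqrt t$. The spatial profile of the force no longer has to be constructed: any test function of integral one will do.
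\end{abstract}

\section{Introduction}

This note concerns viscous incompressible flows in $\R^n$, $n\ge2$, driven by the divergence of a matrix field $f$:
\begin{equation}
\label{NS}
\tag{NS}
\begin{cases}
\partial_t u-\Delta u+(u\cdot\nabla)u+\nabla\pi=\divv f,\\
\divv u=0,\\
u(\cdot,0)=u_0.
\end{cases}
\end{equation}
When $f=0$, small localized data give rise to solutions bounded by constant multiples of $(1+|x|)^{-(n+1)}$ and $(1+t)^{-(n+1)/2}$, see Miyakawa \cite{Miy00,Miy02}. For generic data neither rate can be improved. We refer to \cite{DS94,BraM02} for the obstruction in space and to \cite{Sch91,MS01} for the one in time. Faster decay does occur for flows with special symmetries \cite{Bra04}, and, in the time variable, on invariant manifolds of finite codimension \cite{GW}.

Brandolese and Okabe \cite{BraOka,BraOka2} showed that a localized force can take the place of these structural assumptions and push the energy decay past the generic rate. Brandolese and Pageard \cite{BP} then reached arbitrary algebraic rates, pointwise in both variables. Their idea is to let $f(t)$ reproduce the first moments of $(u\otimes u)(t)$, and to include this feedback in the bilinear operator of the integral equation, so that a contraction argument yields $u$ and $f$ together.

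The proof in \cite{BP}, which is the only one we know of, uses three solution spaces. For the heat flow, and again for the bilinear term, it treats in turn the local bound, its $o(\cdot)$ refinement, the global decay in space and the global decay in time. A further computation gives the decay of the force, and an appendix builds a profile with vanishing moments. We keep the feedback and the contraction argument of \cite{BP}, and replace the rest by one inequality, Lemma~\ref{lem:key}, used in one space.

\subsection{Main result}

Fix an integer $m\ge0$ and put
\[
N:=n+1+m,\qquad \|a\|_{E_m}:=\esup_{x\in\R^n}\,(1+|x|)^N|a(x)|.
\]
On a bounded time interval $(0,T)$, the measurable field $u_0$ will be subject to
\begin{subequations}
\begin{equation}
\label{hyp:loc}
\bigl(\sqrt T+T^{(m+1)/2}\bigr)\|u_0\|_{E_m}\le\kappa.
\end{equation}
For $T=+\infty$ the hypotheses are
\begin{gather}
\label{hyp:glob}
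\|u_0\|_{E_m}\le\kappa,\qquad \int(1+|x|)^{m+1}|u_0(x)|\dd x\le\kappa,\\
\label{hyp:mom}
\int x^\alpha u_0(x)\dd x=0\qquad\text{for }|\alpha|\le m.
\end{gather}
\end{subequations}
Given $\chi\in C_0^\infty(\R^n;\R)$ and $k\in\N$, a \emph{control of order $k$} is a field
\begin{equation}
\label{control}
f_k(x,t)=\sum_{|\alpha|<k}A_\alpha(t)\chi_\alpha(x),
\qquad
\chi_\alpha:=\frac{(-1)^{|\alpha|}}{\alpha!}\,\partial^\alpha\chi,
\end{equation}
where the $A_\alpha(t)$ are $n\times n$ matrices. In particular $f_0\equiv0$. As in \cite{BP}, solutions of \eqref{NS} are understood in the sense of the integral equation, recalled in \eqref{mild} below.

\begin{theorem}
\label{th:1}
Let $n\ge2$ and $m\ge0$, and let $\chi\in C_0^\infty(\R^n;\R)$ be any function with $\int\chi=1$. There is $\kappa=\kappa(n,m,\chi)>0$ such that the following holds for every $T\in(0,+\infty]$ and every divergence-free $u_0$.
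\begin{enumerate}[label=\roman*)]
\item Assume $T<+\infty$ and \eqref{hyp:loc}. For some control $f=f_m$ of order $m$, problem \eqref{NS} has a solution on $(0,T)$ with
\begin{equation}
\label{conc:O}
\sup_{0<t<T}|u(x,t)|=\OO(|x|^{-N})\qquad\text{as }|x|\to+\infty.
\end{equation}
If moreover $u_0(x)=o(|x|^{-N})$ at infinity, then for some control $f=f_{m+1}$ of order $m+1$ it has a solution with
\begin{equation}
\label{conc:o}
\sup_{0<t<T}|u(x,t)|=o(|x|^{-N})\qquad\text{as }|x|\to+\infty.
\end{equation}
\item Assume $T=+\infty$, \eqref{hyp:glob} and \eqref{hyp:mom}. For some control $f=f_m$ of order $m$, problem \eqref{NS} has a global solution, and for all $x\in\R^n$ and $t>0$,
\begin{equation}
\label{conc:glob}
|u(x,t)|\le C(1+|x|+\sqrt t)^{-N},
\qquad
|f_m(x,t)|\le C(1+|x|+\sqrt t)^{-N-2}.
\end{equation}
In particular, $\sup_{t>0}|u(x,t)|=\OO(|x|^{-(n+1+m)})$ as $|x|\to+\infty$, while $\|u(t)\|_\infty=\OO(t^{-(n+1+m)/2})$ and $\|f_m(t)\|_\infty=\OO(t^{-(n+3+m)/2})$ as $t\to+\infty$.
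\end{enumerate}
Once $\chi$ and the order of the control are fixed, $A_\alpha(t)$ depends only on $\alpha$, $t$ and $u_0$.
\end{theorem}

This contains \cite[Theorem~1.1]{BP}, from which it differs in two respects. First, that theorem asserts the existence of a suitable $\chi$ supported in a given box $K$. Here any $\chi\in C_0^\infty$ of integral one supported in $K$ is suitable, for all $m$ at once. Second, its local hypothesis has the factor $\sqrt T+T^{(m+3)/2}$. As $\sqrt T+T^{(m+1)/2}\le2(\sqrt T+T^{(m+3)/2})$, that hypothesis with $\kappa/2$ implies \eqref{hyp:loc}.

\begin{remark}
The proof rests on measuring space and time together, through the weight
\[
\rho(x,t):=1+|x|+\sqrt t.
\]
Consider the effect at $(x,t)$ of a source placed at $(y,s)$. If $\rho(y,s)<\frac12\rho(x,t)$, the two points are at parabolic distance at least $\frac12\rho(x,t)$. The kernel is then smooth on that scale, and every vanishing moment of the source gains a factor $\rho(x,t)^{-1}$. In the opposite case the source is already small, and an $L^1$ bound on the kernel is enough. This dichotomy does not ask which of $1$, $|x|$ and $\sqrt t$ is the largest, and it treats the initial datum as a source at $s=0$. It replaces the splittings at $|x|=1$, $|y|=|x|/2$, $s=t/2$ and $|y|=\sqrt t$ made in \cite{BP}. The decay of the force appears along the way, as the first step of the bilinear estimate.

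The tools themselves are classical. Pointwise space-time bounds for \eqref{NS} go back to Knightly \cite{Kni} and Miyakawa \cite{Miy00,Miy02}, and the weight $\rho$ is in common use, see for instance \cite{KLLT}. Expanding a kernel against the moments of a source is the method of \cite{DZ,FujM}, and also of \cite{BP}. The projection $\Pi_k$ below is the transpose of a standard polynomial projection defined by averaged derivatives, compare \cite{DupS,Ver}. Arbitrary profiles of integral one were used for the energy decay problem in \cite{BraOka2}. None of these works is needed to follow the proof.
\end{remark}

\subsection{Preliminaries}

For $0<T\le+\infty$, let $X_T$ be the Banach space of Borel vector fields on $\R^n\times(0,T)$ with finite norm
\[
\|u\|_{X_T}:=\sup_{x\in\R^n,\ 0<t<T}\rho(x,t)^N|u(x,t)|.
\]
We use three elementary properties of the weight. For $0\le s\le t$ and $\gamma>n$,
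\begin{gather}
\label{rho:tri}
\rho(x,t)\le|x-y|+\sqrt{t-s}+\rho(y,s),\\
\label{rho:int}
\int\rho(y,s)^{-\gamma}\dd y=c_{n,\gamma}\,(1+\sqrt s)^{n-\gamma},\\
\label{rho:min}
\sqrt t\,\rho(x,t)^{-1}\le\min(1,\sqrt t).
\end{gather}
Identity \eqref{rho:int} follows from the substitution $y=(1+\sqrt s)z$.

Let $g_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$. Since $g_1$ is a Schwartz function, scaling gives, for all $j,\ell\in\N$,
\begin{equation}
\label{ker:g}
|\nabla^jg_t(x)|\le C_{j,\ell}\,t^{\ell/2}(|x|+\sqrt t)^{-n-\ell-j}.
\end{equation}
Let $F(t)=F(\cdot,t)$ be the kernel of $e^{t\Delta}\P\divv$, where $\P$ is the Leray projector. The identity $|\xi|^{-2}e^{-t|\xi|^2}=\int_t^\infty e^{-\sigma|\xi|^2}\dd\sigma$ yields the well-known formula (cf.\ \cite{FujM})
\[
F_{i;p,q}(\cdot,t)=\delta_{iq}\,\partial_pg_t+\int_t^\infty\partial_i\partial_p\partial_qg_\sigma\dd\sigma.
\]
Insert \eqref{ker:g} with $\ell=0$, and integrate in the variable $r=|x|+\sqrt\sigma$, for which $\mathrm d\sigma\le2r\dd r$. This gives the first of the bounds
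\begin{equation}
\label{ker:F}
|\nabla^jF(x,t)|\le C_j(|x|+\sqrt t)^{-n-1-j},
\qquad
\|F(t)\|_1\le Ct^{-1/2},
\end{equation}
and the second follows by integrating the first with $j=0$. For divergence-free $u_0$, the integral form of \eqref{NS} is
\begin{equation}
\label{mild}
u(t)=e^{t\Delta}u_0-\int_0^tF(t-s)*(u\otimes u-f)(s)\dd s.
\end{equation}

\subsection*{Notation}

Integrals without limits are over $\R^n$, and $\N$ contains $0$. We set $(u\otimes v)_{p,q}=u_pv_q$, $(\divv h)_q=\sum_p\partial_ph_{p,q}$ and $(F*h)_i=\sum_{p,q}F_{i;p,q}*h_{p,q}$. Vectors and tensors carry the Euclidean norm. The \emph{moments of order $<k$} of $h$ are the integrals $\int y^\beta h(y)\dd y$ with $|\beta|<k$; there are none when $k=0$. The constants implied by $\lesssim$ depend only on $n$, $m$, $\chi$ and, in Lemma~\ref{lem:key}, on $d$ and $k$. They never depend on $T$.

\section{Proof of Theorem \ref{th:1}}

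We first define the feedback. Integration by parts gives
\[
\int x^\beta\chi_\alpha\dd x=\frac1{\alpha!}\int\partial^\alpha(x^\beta)\,\chi\dd x.
\]
This equals $1$ if $\alpha=\beta$, and $0$ if $\alpha\ne\beta$ and $|\alpha|\ge|\beta|$. When the multi-indices of length $<k$ are listed by increasing length, these numbers therefore form a triangular matrix with unit diagonal. So, for each matrix field $h$ with $(1+|y|)^{k-1}h\in L^1$, there is exactly one combination
\[
\Pi_kh=\sum_{|\alpha|<k}A_\alpha\chi_\alpha
\]
having the same moments of order $<k$ as $h$. Its coefficients are fixed linear combinations of those moments. Hence $\Pi_k$ is linear, $\Pi_0=0$, and for $k\le m+1$,
\begin{equation}
\label{est:Pi}
|\Pi_kh|\lesssim\mathbf 1_{\supp\chi}\int(1+|y|)^{k-1}|h(y)|\dd y.
\end{equation}
Following \cite{BP}, we look for a solution with $f=\Pi_k(u\otimes u)$. Equation \eqref{mild} then reads
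\begin{equation}
\label{fixed}
u=e^{t\Delta}u_0-B_k(u,u),
\qquad
B_k(u,v)(t):=\int_0^tF(t-s)*(I-\Pi_k)(u\otimes v)(s)\dd s.
\end{equation}
For the special profile of \cite{BP} the triangular matrix is the identity, and $B_k$ is the operator introduced there.

\medskip

Both terms of \eqref{fixed} are estimated by the next lemma.

\begin{lemma}
\label{lem:key}
Let $k\in\N$, $d,L>0$ and $0\le s<t$. Let $G$ be a smooth integrable kernel on $\R^n$ with
\[
|\nabla^jG(z)|\le L\bigl(|z|+\sqrt{t-s}\bigr)^{-d-j}\qquad(0\le j\le k).
\]
Let $h\in L^\infty$ satisfy $(1+|y|)^kh\in L^1$, and assume that its moments of order $<k$ vanish. Then, for every $x\in\R^n$ and with $r=\rho(x,t)$,
\begin{equation}
\label{key}
|G*h(x)|\lesssim L\,r^{-d-k}\int\rho(y,s)^k|h(y)|\dd y
+\|G\|_1\esup_{\{y\,:\,\rho(y,s)\ge r/2\}}|h(y)|.
\end{equation}
\end{lemma}

\begin{proof}
Let $D=\{y:\rho(y,s)<r/2\}$. If $D$ is empty, the last term is $\|G\|_1\|h\|_\infty$ and there is nothing to prove. Otherwise $D$ is a ball centered at the origin. On it, $|x-y|+\sqrt{t-s}\ge r/2$ by \eqref{rho:tri}, so that
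\[
|\nabla^jG(x-y)|\lesssim L\,r^{-d-j}\qquad(y\in D,\ 0\le j\le k).
\]
Let $P$ be the Taylor polynomial of degree $k-1$ of $y\mapsto G(x-y)$ at $y=0$, with $P=0$ if $k=0$. We claim that
\begin{equation}
\label{taylor}
|\mathbf 1_D(y)G(x-y)-P(y)|\lesssim L\,r^{-d-k}\rho(y,s)^k\qquad\text{for all }y\in\R^n.
\end{equation}
In $D$, this is Taylor's inequality together with $|y|\le\rho(y,s)$. Outside $D$, it holds because $|P(y)|\lesssim L\,r^{-d}\sum_{j<k}(\rho(y,s)/r)^j$ and $\rho(y,s)/r\ge1/2$. Now $\int Ph=0$, and therefore
\[
G*h(x)=\int\bigl[\mathbf 1_D(y)G(x-y)-P(y)\bigr]h(y)\dd y+\int_{\R^n\setminus D}G(x-y)h(y)\dd y.
\]
These two integrals are bounded by the two terms of \eqref{key}.
\end{proof}

From now on, $\rho$ without arguments stands for $\rho(x,t)$. The choice $s=0$ gives the estimates for the heat flow.

\begin{lemma}
\label{lem:heat}
If $\|a\|_{E_m}<\infty$, then for all $x\in\R^n$ and $t>0$,
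\begin{equation}
\label{heat:loc}
\rho^N|e^{t\Delta}a(x)|\lesssim t^{(m+2)/2}\rho^{-1}\|a\|_{E_m}+\esup_{1+|y|\ge\rho/2}(1+|y|)^N|a(y)|.
\end{equation}
If also $(1+|y|)^{m+1}a\in L^1$ and the moments of $a$ of order $<m+1$ vanish, then
\begin{equation}
\label{heat:glob}
\|e^{t\Delta}a\|_{X_\infty}\lesssim\int(1+|y|)^{m+1}|a(y)|\dd y+\|a\|_{E_m}.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:key} with $s=0$, $G=g_t$ and $h=a$, and multiply by $\rho^N$. For \eqref{heat:loc}, take $k=0$, $d=N+1$ and $L=Ct^{(m+2)/2}$, as allowed by \eqref{ker:g} with $\ell=m+2$, and use $\|a\|_1\lesssim\|a\|_{E_m}$. For \eqref{heat:glob}, take $k=m+1$, $d=n$ and $L=C$, as allowed by \eqref{ker:g} with $\ell=0$.
\end{proof}

Integrating \eqref{key} in $s$ gives the estimates for the bilinear term.

\begin{lemma}
\label{lem:bilin}
Let $0<T\le+\infty$, $k\in\{m,m+1\}$ and $u,v\in X_T$. Then
\begin{equation}
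\label{bil}
\|B_k(u,v)\|_{X_T}\lesssim\min(1,\sqrt T)\,\|u\|_{X_T}\|v\|_{X_T}.
\end{equation}
Moreover, on $\R^n\times(0,T)$,
\begin{align}
\label{bil:f}
|\Pi_m(u\otimes v)(x,t)|&\lesssim\rho^{-N-2}\,\|u\|_{X_T}\|v\|_{X_T},\\
\label{bil:o}
|B_{m+1}(u,v)(x,t)|&\lesssim\sqrt t\,\rho^{-N-1}\,\|u\|_{X_T}\|v\|_{X_T}.
\end{align}
\end{lemma}

\begin{proof}
By homogeneity we may assume $|u|,|v|\le\rho^{-N}$. Set $M:=2N-n-k+1$, so that $M=N+2$ if $k=m$, and $M=N+1$ if $k=m+1$. By \eqref{est:Pi} and \eqref{rho:int}, and because $\supp\chi$ is bounded,
\[
|\Pi_k(u\otimes v)(y,s)|\lesssim\mathbf 1_{\supp\chi}(y)\,(1+\sqrt s)^{-M}\lesssim\rho(y,s)^{-M}.
\]
For $k=m$ this is \eqref{bil:f}. Since $M\le2N$, the field $h=(I-\Pi_k)(u\otimes v)$ also satisfies $|h(y,s)|\lesssim\rho(y,s)^{-M}$. In particular, the integral defining $B_k(u,v)$ converges absolutely, by \eqref{ker:F}.

For each $s$, the moments of $h(\cdot,s)$ of order $<k$ vanish, and $M-k>n$. We may thus apply Lemma~\ref{lem:key} with $G=F(t-s)$ and $d=n+1$. Using \eqref{ker:F} and \eqref{rho:int}, and integrating over $0<s<t$, we obtain
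\[
|B_k(u,v)(x,t)|\lesssim\rho^{-n-1-k}\int_0^t(1+\sqrt s)^{n+k-M}\dd s+\sqrt t\,\rho^{-M}.
\]
If $k=m$, then $n+k-M=-3$ and the time integral is $\lesssim\min(1,t)\le\min(1,\sqrt t)$. With \eqref{rho:min}, this gives \eqref{bil}. If $k=m+1$, then $n+k-M=-1$ and the time integral is at most $2\sqrt t$. This gives \eqref{bil:o}, and \eqref{bil} follows again from \eqref{rho:min}.
\end{proof}

One contraction argument now covers all cases. Let $k\in\{m,m+1\}$, let $C_1$ be the constant in \eqref{bil}, and put
\[
b:=C_1\min(1,\sqrt T),\qquad\delta:=\|e^{t\Delta}u_0\|_{X_T}.
\]
Suppose that
\begin{equation}
\label{small}
4b\delta<1.
\end{equation}
Then $u\mapsto e^{t\Delta}u_0-B_k(u,u)$ sends the closed ball of radius $2\delta$ of $X_T$ into itself, with Lipschitz constant at most $4b\delta$. Its fixed point $u\in X_T$ solves \eqref{fixed}. In other words, $u$ solves \eqref{NS} with the control $f_k:=\Pi_k(u\otimes u)$, which has the form \eqref{control}. (At $t=0$ we set $u=u_0$ and define $f_k$ by the same formula.) The Picard iterates starting from $0$ do not involve $T$, so $A_\alpha(t)$ is determined by $\alpha$, $t$ and $u_0$. It remains to check \eqref{small} and to read off the decay.

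\medskip

\noindent\textit{Proof of assertion i) of Theorem \ref{th:1}.}
Since $\sqrt t\le\rho$, estimate \eqref{heat:loc} gives $\delta\lesssim(1+T^{(m+1)/2})\|u_0\|_{E_m}$. By \eqref{hyp:loc},
\[
b\delta\lesssim\bigl(\sqrt T+T^{(m+1)/2}\bigr)\|u_0\|_{E_m}\le\kappa,
\]
so \eqref{small} holds if $\kappa=\kappa(n,m,\chi)$ is small. With $k=m$, the bound \eqref{conc:O} follows from $u\in X_T$. With $k=m+1$, equation \eqref{fixed} and estimates \eqref{heat:loc} and \eqref{bil:o} give
\[
\sup_{0<t<T}|x|^N|u(x,t)|\lesssim\frac{T^{(m+2)/2}\|u_0\|_{E_m}+\sqrt T\,\|u\|_{X_T}^2}{1+|x|}+\esup_{1+|y|\ge|x|/2}(1+|y|)^N|u_0(y)|.
\]
If $u_0(y)=o(|y|^{-N})$, the right-hand side tends to zero as $|x|\to+\infty$, which is \eqref{conc:o}.

\medskip

\noindent\textit{Proof of assertion ii) of Theorem \ref{th:1}.}
Take $k=m$. Here $b=C_1$, and $\delta\lesssim\kappa$ by \eqref{hyp:glob}, \eqref{hyp:mom} and \eqref{heat:glob}. So \eqref{small} holds, after decreasing $\kappa$ if necessary. The first bound in \eqref{conc:glob} says that $u\in X_\infty$, and the second is \eqref{bil:f}. \qed

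\end{document}
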